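\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}

\title[Packings by maximum scattered linear sets]{Packings by maximum scattered linear sets and longest MSRD codes of distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

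\begin{abstract}
Maximum scattered linear sets were introduced by Blokhuis and Lavrauw in 2000. Families of pairwise disjoint ones in $\PG(r-1,q^n)$ correspond to linear maximum sum-rank distance (MSRD) codes of minimum distance three, and the largest size of such a family is an open problem. For odd $r$ and $n>2$, the families known to us are far from the counting bound. In this paper, we lift the points of a projective line to a spread by means of pairs of skew polynomials of small degree. We deduce that the counting bound is asymptotically sharp whenever $rn$ is even. For odd $r$ it is attained exactly if $n/2$ has no prime divisor at most $(r-1)/2$, and hence in every plane $\PG(2,q^n)$ with $n$ even. We also construct longest MSRD codes of distance three with blocks of length $2n/3$.
\end{abstract}

\maketitle

\noindent\textbf{Keywords}: scattered linear set; MSRD code; skew polynomial; spread

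\noindent\textbf{MSC2020}: 51E20; 51E23; 94B05; 16S36

\section{Introduction}

An $\F_q$-subspace of $\F_{q^n}^r$ is scattered if it meets every one-dimensional $\F_{q^n}$-subspace in dimension at most one. Blokhuis and Lavrauw~\cite{BL} proved that its dimension is at most $rn/2$. By \cite{BBL,BGMP,BL,CMPZ}, this value is reached whenever $rn$ is even. The resulting maximum scattered linear sets of $\PG(r-1,q^n)$ give two-weight codes, multiple blocking sets and optimal rank-metric codes. Families of \emph{pairwise disjoint} maximum scattered linear sets have been studied more recently, as optimal subspace designs~\cite{SZ} and as the geometric form of linear maximum sum-rank distance (MSRD) codes of minimum distance three~\cite{SS}.

A central question on MSRD codes is how many blocks they can have \cite{AZ,BGR,MP22}. It is the sum-rank counterpart of the length problem for MDS codes, but it is open already for distance three. For linear codes with blocks of length at least $n$, it asks for the largest number $\tau_q(r,n)$ of pairwise disjoint maximum scattered linear sets in $\PG(r-1,q^n)$. Counting points gives
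\begin{equation}\label{eq:B}
\tau_q(r,n)\le B_q(r,n):=\left\lfloor\frac{(q-1)(q^{rn/2}+1)}{q^n-1}\right\rfloor .
\end{equation}
For even $r$, an elementary construction attains this bound, and for odd $r$ and $n=2$ so does the classical partition into Baer subgeometries \cite[Chapter~4]{Hirschfeld}. The difficult case is that of odd $r$ and even $n>2$. Here Santonastaso and Zullo \cite[Theorem~4.11]{SZ} constructed $q-1$ disjoint sets, whereas the bound has order of magnitude $q^{n(r-2)/2+1}$. Giannoni~\cite{Giannoni} recently obtained further families for large $r$ by a non-constructive argument. We know of no earlier family in this case whose size is comparable with \eqref{eq:B}.

In this paper, we prove that
\[
\bigl(1-2q^{-n(r-1)/4}\bigr)B_q(r,n)\le\tau_q(r,n)\le B_q(r,n)
\]
for all $q$ and all $r,n\ge2$ with $rn$ even. This determines $\tau_q(r,n)$ asymptotically, whichever of the three parameters tends to infinity. For odd $r$ we obtain the exact value $\tau_q(r,n)=B_q(r,n)$ whenever $n/2$ has no prime divisor at most $(r-1)/2$. In particular, the problem is completely solved in the plane:
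\[
\tau_q(3,n)=(q-1)q^{n/2}\qquad\text{for every even }n\ge4 .
\]
We do not determine the exact value when $r$ is odd and $n/2$ has a prime divisor at most $(r-1)/2$.

Our starting point is the recent work of K\"olsch, Santonastaso and Zhou~\cite{KSZ} on semifields. They lift a small spread to a large one by passing to a quotient of a skew polynomial ring and admitting terms of higher degree. Disjointness is then controlled by a degree bound going back to Petit~\cite{Petit} and Sheekey~\cite{Sheekey}. Their lifted spread consists of graphs of polynomials together with one distinguished member. We need a spread in which $\F_{q^n}^\times$ moves every member, so we use a homogeneous form of the lifting: a polynomial is replaced by a pair of polynomials of half the degree. All linear symmetries of the small spread then survive. The condition on extreme coefficients and the iteration in \cite{KSZ} are not needed here.

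Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:lift} contains the lifting. The packings and the main theorem are obtained in Section~\ref{sec:packings}. In Section~\ref{sec:explicit}, we write down the planar case in coordinates and treat a family with shorter blocks. Section~\ref{sec:equiv} bounds from below the number of inequivalent optimal packings, and Section~\ref{sec:new} compares our results with earlier constructions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a prime power, $r,n\ge2$, and $\LL=\F_{q^n}$.

\subsection{Scattered linear sets}

Let $V$ be an $r$-dimensional vector space over $\LL$. An $\F_q$-subspace $U$ of $V$ defines the \textbf{linear set}
\[
L_U=\{\langle u\rangle_{\LL}:0\ne u\in U\}\subseteq\PG(r-1,q^n).
\]
Both $U$ and $L_U$ are called \textbf{scattered} if $U\cap\lambda U=\{0\}$ for every $\lambda\in\LL\setminus\F_q$. In that case $|L_U|=(|U|-1)/(q-1)$. They are \textbf{maximum scattered} if moreover $\dim_{\F_q}U=rn/2$. The same definitions apply with $\F_q$ replaced by an intermediate field.

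A \textbf{packing of rank $\ell$ and size $t$} is a family $U_1,\dots,U_t$ of scattered $\F_q$-subspaces of dimension $\ell$ whose linear sets are pairwise disjoint. Thus $\tau_q(r,n)$ is the largest size of a packing of rank $rn/2$. The inequality
\[
t\,\frac{q^{rn/2}-1}{q-1}\le\frac{q^{rn}-1}{q^n-1}
\]
gives \eqref{eq:B}.

By a \textbf{spread} of $V$ we mean a set of $\F_q$-subspaces of dimension $rn/2$ such that each nonzero vector lies in exactly one of them. The following observation is well known; compare~\cite{Johnson}.

\begin{lemma}\label{lem:orbits}
Let $\cS$ be a spread of $V$ which is invariant under multiplication by $\LL^\times$. As $U$ runs over representatives of the orbits of $\LL^\times$ on $\cS$, the sets $L_U$ partition $\PG(r-1,q^n)$. If the stabilizer of $U\in\cS$ is $\F_{q^d}^\times$, then $U$ is a maximum scattered $\F_{q^d}$-subspace.
\end{lemma}

\begin{proof}
A point $\langle v\rangle_\LL$ lies in $L_U$ if and only if the member of $\cS$ containing $v$ belongs to the orbit of $U$. This gives the partition. If $U$ has stabilizer $\F_{q^d}^\times$, then it is an $\F_{q^d}$-subspace of half the dimension of $V$. For $\lambda\in\LL\setminus\F_{q^d}$, the subspaces $U$ and $\lambda U$ are distinct members of $\cS$, so they meet trivially.
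\end{proof}

\subsection{Sum-rank metric codes}

The rank of a vector of $\LL^\ell$ is the dimension of the $\F_q$-span of its entries. The \textbf{sum-rank weight} of $(c_1,\dots,c_t)\in(\LL^\ell)^t$ is the sum of the ranks of its $t$ \textbf{blocks} $c_i$. Put
\[
\ell_+=\max\{\ell,n\},\qquad \ell_-=\min\{\ell,n\}.
\]
A code $\cC\subseteq(\LL^\ell)^t$ with minimum sum-rank distance $\delta$ satisfies the Singleton bound
\begin{equation}\label{eq:singleton}
|\cC|\le q^{\ell_+(t\ell_--\delta+1)};
\end{equation}
see~\cite{BGR}. It is an \textbf{MSRD code} if equality holds.

Let $\cC$ be an MSRD code with $\delta=3$, not necessarily linear. The balls of radius one around its words are disjoint, and each has $1+t(q^n-1)(q^\ell-1)/(q-1)$ elements. This number is therefore at most $q^{2\ell_+}$, which gives the sphere-packing bound of~\cite{BGR}:
\begin{equation}\label{eq:sphere}
t\le\left\lfloor\frac{(q-1)(q^{\ell_+}+1)}{q^{\ell_-}-1}\right\rfloor .
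\end{equation}
An $\LL$-linear code of codimension $r$ and minimum distance three is MSRD exactly when $rn=2\ell_+$. So either $\ell=rn/2$, in which case the right-hand side of \eqref{eq:sphere} is $B_q(r,n)$, or $r=2$ and $\ell<n$.

The next statement is a special case of the correspondence in \cite{SS,SZ}. We include the short proof.

\begin{proposition}\label{prop:codes}
Let $A=(A_1\mid\dots\mid A_t)$, where the $A_i$ are $r\times\ell$ matrices over $\LL$, and let $U_i$ be the $\F_q$-span of the columns of $A_i$. Then $\ker A$ has no word of weight one or two if and only if $U_1,\dots,U_t$ is a packing of rank $\ell$. If this holds, $rn=2\ell_+$ and $\ker A\ne\{0\}$, then $\ker A$ is an MSRD code of minimum distance three.
\end{proposition}

\begin{proof}
A block of rank $w$ has the form $\lambda_1v_1+\dots+\lambda_wv_w$, where both the $\lambda_j\in\LL$ and the $v_j\in\F_q^\ell$ are $\F_q$-independent. Hence there is no word of weight one if and only if $\dim_{\F_q}U_i=\ell$ for all $i$. Assume this. A word of weight two supported on block $i$ exists if and only if two $\F_q$-independent vectors of $U_i$ are $\LL$-dependent. A word of weight two supported on blocks $i\ne j$ exists if and only if $L_{U_i}\cap L_{U_j}\ne\emptyset$. The last assertion follows from \eqref{eq:singleton} and $|\ker A|\ge q^{n(t\ell-r)}$.
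\end{proof}

\subsection{Skew polynomial rings}\label{sec:skew}

Let
\[
\K=\F_{q^m},\qquad Q=q^m,\qquad \sigma\colon\K\longrightarrow\K,\quad \kappa\longmapsto\kappa^q .
\]
The ring $R=\K[X;\sigma]$ consists of the polynomials $\sum a_jX^j$ with $a_j\in\K$, multiplied according to $X\kappa=\sigma(\kappa)X$. Degrees add under multiplication, so $R$ is a domain with unit group $\K^\times$. Division with remainder is possible on both sides, so all left ideals and all right ideals are principal~\cite{Ore}. These facts hold for any automorphism of $\K$ in place of $\sigma$.

Let $G(Y)\in\F_q[Y]$ be monic and irreducible of degree $s\ge2$. Then $G(X^m)$ is central in $R$, and
\[
R/RG(X^m)\cong \mathrm{Mat}_m(\F_{q^s});
\]
see \cite{Sheekey} or \cite[Section~2.2]{KSZ}. We denote by $M_G$ the simple left module of this matrix ring. It is a simple left $R$-module with $q^{ms}$ elements, so $\dim_\K M_G=s$. The element $X$ acts on it as a $\sigma$-semilinear map $T$ with $G(T^m)=0$.

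We shall use the following form of the degree bound of \cite{Petit,Sheekey}.

\begin{lemma}\label{lem:degree}
Every nonzero $a\in R$ with $\deg(a)<s$ acts on $M_G$ as an $\F_q$-linear bijection.
\end{lemma}

\begin{proof}
The action is $\F_q$-linear because $\F_q$ is central in $R$. Suppose that $ax=0$ with $x\ne0$. By simplicity, $M_G=Rx$ is a quotient of $R/Ra$. But $\dim_\K R/Ra=\deg(a)<s$, a contradiction.
\end{proof}

\section{A homogeneous lifting via skew polynomial rings}\label{sec:lift}

In this section $r=2k+1\ge3$ is odd, $G$ has degree $r$, and $M=M_G$. We start from the spread of $\K^2$ formed by the $Q+1$ subspaces $\{(ax,bx):x\in\K\}$, where $(a,b)\in\K^2$ is nonzero. We lift it by letting $x$ range over $M$ and letting $a,b$ be skew polynomials of degree at most $k$.

\subsection{Primitive pairs}

The \textbf{height} of a nonzero pair $(a,b)\in R^2$ is $\max\{\deg(a),\deg(b)\}$. The pair is \textbf{primitive} if $Ra+Rb=R$. The group $\K^\times$ acts freely on primitive pairs by $(a,b)\mapsto(a\kappa,b\kappa)$, and this action preserves heights. We call its orbits \textbf{classes}.

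\begin{lemma}\label{lem:count}
For every $h\ge0$, there are exactly $Q^{2h+1}+1$ classes of height at most $h$. The same holds if $\sigma$ is replaced by any automorphism of $\K$.
\end{lemma}

\begin{proof}
Every nonzero pair $(a,b)$ can be written uniquely as $(a'g,b'g)$ with $(a',b')$ primitive and $g$ monic. Indeed, such a factorization holds precisely when $g$ is the monic generator of $Ra+Rb$. The height of $(a,b)$ is that of $(a',b')$ plus $\deg(g)$.

Let $P_i$ be the number of primitive pairs of height $i$. There are $Q^{2j}(Q^2-1)$ pairs of height $j$, and $Q^{j-i}$ monic polynomials of degree $j-i$. Therefore
\[
\sum_{i=0}^jP_iQ^{j-i}=Q^{2j}(Q^2-1).
\]
This gives $P_0=Q^2-1$. For $j\ge1$, subtracting $Q$ times the identity for $j-1$ gives
\[
P_j=(Q^2-1)(Q-1)Q^{2j-1}.
\]
The number of classes of height at most $h$ is thus
\[
\frac1{Q-1}\sum_{j=0}^hP_j=Q+1+(Q^2-1)\sum_{j=1}^hQ^{2j-1}=Q^{2h+1}+1.\qedhere
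\]
\end{proof}

\subsection{The lifted spread}

Put $V=M\times M$. For a primitive pair $(a,b)$ of height at most $k$, define
\[
U_{(a,b)}=\{(ax,bx):x\in M\}\subseteq V .
\]
This $\F_q$-subspace depends only on the class of $(a,b)$. By Lemma~\ref{lem:degree}, it has $Q^r$ elements. Let $\cS_G$ be the set of all these subspaces.

\begin{lemma}\label{lem:disjoint}
Let $(a,b)$ and $(a',b')$ be primitive pairs of height at most $k$. If $U_{(a,b)}\cap U_{(a',b')}\ne\{0\}$, then the two pairs belong to the same class.
\end{lemma}

\begin{proof}
Consider the map $(u,v)\mapsto ua+vb$ on pairs of polynomials of degree at most $k$. It is linear for left multiplication by $\K$. Its domain has dimension $2k+2$, and its image has dimension at most $2k+1$. Hence there is a nonzero pair $(u,v)$ of height at most $k$ with
\[
ua+vb=0 .
\]
Suppose that $(ax,bx)=(a'y,b'y)\ne0$. Then $y\ne0$ and
\[
(ua'+vb')y=(ua+vb)x=0 .
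\]
Since $\deg(ua'+vb')\le2k<r$, Lemma~\ref{lem:degree} gives $ua'+vb'=0$.

Thus both pairs lie in the right $R$-module
\[
W=\{(y_1,y_2)\in R^2:uy_1+vy_2=0\}.
\]
As $R$ is a domain and $(u,v)\neq(0,0)$, one of the two coordinate projections is injective on $W$. So $W$ is isomorphic to a right ideal of $R$, and is generated by a single pair $(a_0,b_0)$. Write
\[
(a,b)=(a_0g,b_0g),\qquad (a',b')=(a_0g',b_0g').
\]
Then $R=Ra+Rb\subseteq Rg$, so $g\in\K^\times$. In the same way $g'\in\K^\times$, and the claim follows.
\end{proof}

The group $\GL_2(\K)$ acts from the left on $V$ and on $R^2$, both regarded as sets of column vectors.

\begin{theorem}\label{th:spread}
The map $(a,b)\mapsto U_{(a,b)}$ induces a bijection from the classes of height at most $k$ onto $\cS_G$. Every nonzero vector of $V$ lies in exactly one member of $\cS_G$. Moreover, $\cS_G$ is invariant under $\GL_2(\K)$, with $\gamma\, U_{(a,b)}=U_{\gamma(a,b)}$ for $\gamma\in\GL_2(\K)$.
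\end{theorem}

\begin{proof}
By Lemma~\ref{lem:disjoint}, distinct classes give subspaces which meet trivially. By Lemma~\ref{lem:count}, there are $Q^r+1$ classes. The subspaces therefore cover $(Q^r+1)(Q^r-1)=|V|-1$ nonzero vectors.

Left multiplication by $\gamma\in\GL_2(\K)$ changes neither the height of $(a,b)$ nor the left ideal $Ra+Rb$. The formula for $\gamma\,U_{(a,b)}$ follows from the definition.
\end{proof}

\begin{remark}
For $m=1$ the ring $R$ is commutative and $M=\F_{q^r}$. Theorem~\ref{th:spread} is then the polynomial form of Thue's lemma, also known as rational reconstruction: every point of $\PG(1,q^r)$ is the value at a fixed root of $G$ of a unique element of $\F_q(X)\cup\{\infty\}$ of degree at most $k$.
\end{remark}

\section{Packings}\label{sec:packings}

\subsection{A partition of the projective space}\label{sec:partition}

We keep the notation of Section~\ref{sec:lift} and put $n=2m$, so that $[\LL:\K]=2$. Fix $z\in\LL\setminus\K$ and identify $\K^2$ with $\LL$ through the basis $1,z$. Multiplication in $\LL$ embeds $\LL^\times$ in $\GL_2(\K)$. Likewise, $(x,y)\mapsto1\otimes x+z\otimes y$ identifies $V$ with
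\[
\LL\otimes_\K M,
\]
which has dimension $r$ over $\LL$. By Theorem~\ref{th:spread}, $\cS_G$ is a spread of $V$ invariant under $\LL^\times$.

We write the pair $(\sum a_jX^j,\sum b_jX^j)$ as the formal sum $\omega=\sum\omega_jX^j$, where $\omega_j=a_j+zb_j\in\LL$. Then
\[
U_\omega=\Bigl\{\sum_j\omega_j\otimes T^jx:x\in M\Bigr\},
\]
and for $\lambda\in\LL^\times$ and $\kappa\in\K^\times$ we have
\begin{equation}\label{eq:actions}
\lambda\omega=\sum_j\lambda\omega_jX^j,\qquad \omega\kappa=\sum_j\omega_j\sigma^j(\kappa)X^j .
\end{equation}
The \textbf{type} of a primitive pair $\omega$ is the greatest common divisor of $m$ and all the indices $j$ with $\omega_j\ne0$. Both actions in \eqref{eq:actions} preserve the type.

\begin{lemma}\label{lem:stabilizer}
If $\omega$ is primitive of height at most $k$ and has type $d$, then the stabilizer of $U_\omega$ in $\LL^\times$ is $\F_{q^d}^\times$.
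\end{lemma}

\begin{proof}
By Theorem~\ref{th:spread}, $\lambda U_\omega=U_\omega$ if and only if $\lambda\omega=\omega\kappa$ for some $\kappa\in\K^\times$. By \eqref{eq:actions}, this means that
\[
\lambda=\sigma^j(\kappa)\qquad\text{whenever }\omega_j\ne0 .
\]
We have $\omega_0\ne0$, since otherwise both entries of the pair would lie in $RX$. So the condition says that $\lambda=\kappa$ lies in $\K$ and is fixed by $\sigma^j$ whenever $\omega_j\ne0$. The elements of $\K$ with this property form the field $\F_{q^d}$.
\end{proof}

Let $\mu$ denote the M\"obius function.

\begin{theorem}\label{th:partition}
Let $r=2k+1\ge3$, $n=2m$ and $Q=q^m$. Then $\PG(r-1,q^n)$ has a partition which consists, for each divisor $d$ of $m$, of
\[
t_d=\frac{q^d-1}{q^n-1}\sum_{e\,:\;d\mid e\mid m}\mu(e/d)\bigl(Q^{2\lfloor k/e\rfloor+1}+1\bigr)
\]
maximum scattered $\F_{q^d}$-linear sets. In particular, $\tau_q(r,n)\ge t_1$.
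\end{theorem}

\begin{proof}
Let $e$ divide $m$. The type of a primitive pair $(a,b)$ is a multiple of $e$ if and only if $a$ and $b$ lie in the subring $R_e=\K[X^e]$. This is a skew polynomial ring in $X^e$ with automorphism $\sigma^e$. If $a,b\in R_e$ and $R_ea+R_eb=R_eg$, then $Ra+Rb=Rg$. Hence a pair in $R_e^2$ is primitive over $R_e$ if and only if it is primitive over $R$. Its height over $R$ is $e$ times its height over $R_e$.

By Lemma~\ref{lem:count} applied to $R_e$, the number of classes of height at most $k$ whose type is a multiple of $e$ equals
\begin{equation}\label{eq:multiples}
Q^{2\lfloor k/e\rfloor+1}+1 .
\end{equation}
By M\"obius inversion, the sum in the statement counts the classes of type exactly $d$. By Lemma~\ref{lem:stabilizer}, the corresponding members of $\cS_G$ fall into orbits of length $(q^n-1)/(q^d-1)$. Lemma~\ref{lem:orbits} completes the proof.
\end{proof}

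\subsection{The largest size of a packing}

For even $r$ no lifting is required. The following construction is the direct extension of the usual family of $q-1$ linear sets of pseudoregulus type on a line, and is close to the codes of distance three in~\cite{MP22}. We include it for completeness and claim no novelty for it.

\begin{proposition}\label{prop:even}
If $r$ is even, then $\tau_q(r,n)=B_q(r,n)$.
\end{proposition}

\begin{proof}
The field $F=\F_{q^{rn/2}}$ contains $\LL$. Make $F\times F$ an $r$-dimensional $\LL$-space by $\lambda\cdot(x,y)=(\lambda x,\lambda^qy)$. The subspaces $U_c=\{(x,cx):x\in F\}$, with $c\in F$, together with $\{0\}\times F$, form a spread, and $\lambda\cdot U_c=U_{c\lambda^{q-1}}$. For $c\ne0$, the stabilizer of $U_c$ is $\F_q^\times$. Lemma~\ref{lem:orbits} gives a packing of size
\[
\frac{(q-1)(q^{rn/2}-1)}{q^n-1}.
\]
This integer is $B_q(r,n)$, because $2(q-1)<q^n-1$.
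\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $q$ be a prime power, and let $r,n\ge2$ with $rn$ even. Then
\[
\bigl(1-2q^{-n(r-1)/4}\bigr)B_q(r,n)\le\tau_q(r,n)\le B_q(r,n).
\]
Moreover, $\tau_q(r,n)=B_q(r,n)$ if $r$ is even, or if $r$ is odd and $n/2$ has no prime divisor at most $(r-1)/2$.
\end{theorem}

\begin{proof}
By \eqref{eq:B} and Proposition~\ref{prop:even}, we may assume that $r=2k+1$ and $n=2m$, and it suffices to estimate $t_1$. If $m=1$, then $t_1=(q^r+1)/(q+1)=B_q(r,2)$.

Let $m>1$. We have
\[
\frac{(q-1)(Q^r+1)}{Q^2-1}=\frac{(q-1)(Q^r-Q)}{Q^2-1}+\frac{q-1}{Q-1}.
\]
The first summand is an integer since $r$ is odd, and the second lies strictly between $0$ and $1$. Hence
\begin{equation}\label{eq:Bodd}
B_q(r,n)=\frac{(q-1)(Q^r-Q)}{Q^2-1}.
\end{equation}
The $Q+1$ classes of height zero have type $m\ne1$. Among the $Q^r-Q$ classes of positive height at most $k$, let $E$ be the number whose type is not $1$. Then
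\[
t_1=\frac{(q-1)(Q^r-Q-E)}{Q^2-1}=\Bigl(1-\frac{E}{Q^r-Q}\Bigr)B_q(r,n).
\]
By \eqref{eq:multiples},
\[
E\le\sum_{p}\bigl(Q^{2\lfloor k/p\rfloor+1}-Q\bigr),
\]
where $p$ runs over the prime divisors of $m$. A prime $p>k$ contributes zero. Thus $E=0$ if $m$ has no prime divisor at most $k$, which proves the last assertion.

In general, the prime $2$ contributes at most $Q^{k+1}-Q$. For an odd prime $p\le k$ we have $2\lfloor k/p\rfloor+1\le 2k/3+1\le k$, so $p$ contributes at most $Q^k-Q$. Since $m<Q$, there are fewer than $Q$ such primes. Therefore $E\le2(Q^{k+1}-Q)$, and
\[
\frac{E}{Q^r-Q}\le\frac{2(Q^k-1)}{Q^{2k}-1}<\frac{2}{Q^{k}}=2q^{-n(r-1)/4}.\qedhere
\]
\end{proof}

Proposition~\ref{prop:codes} and \eqref{eq:sphere} translate the theorem into coding terms. We exclude $(q,r,n)=(2,2,2)$, where the packing has one member and the code is zero.

\begin{corollary}\label{cor:codes}
Let $rn$ be even and $(q,r,n)\neq(2,2,2)$. There is an $\F_{q^n}$-linear MSRD code of minimum distance three with at least $(1-2q^{-n(r-1)/4})B_q(r,n)$ blocks of length $rn/2$. In the equality cases of Theorem~\ref{th:main} there is one with $B_q(r,n)$ blocks. No MSRD code with this distance and block length, linear or not, has more than $B_q(r,n)$ blocks.
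\end{corollary}

\begin{example}
The smallest case which Theorem~\ref{th:main} leaves undecided is $(q,r,n)=(2,5,4)$. Theorem~\ref{th:partition} divides the $69905$ points of $\PG(4,16)$ into $64$ maximum scattered $\F_2$-linear sets with $1023$ points each and $13$ Baer subgeometries with $341$ points each. Thus $64\le\tau_2(5,4)\le68$.
\end{example}

\section{Explicit constructions}\label{sec:explicit}

Throughout this section $m>1$. We write
\[
\K_1=\{\sigma(\kappa)/\kappa:\kappa\in\K^\times\}.
\]
This is the kernel of the norm $\N\colon\K^\times\to\F_q^\times$, and it has index $q-1$ in $\K^\times$.

\subsection{The planar case}

Let $r=3$ and $n=2m$. Being cyclic of dimension three, $M$ is isomorphic to $R/Rf$ for a cubic $f=X^3-f_2X^2-f_1X-f_0\in R$. In the basis $1,X,X^2$ we have $M=\K^3$, $V=\LL^3$ and
\[
T(x_0,x_1,x_2)=(f_0x_2^q,\ x_0^q+f_1x_2^q,\ x_1^q+f_2x_2^q).
\]

\begin{theorem}\label{th:plane}
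Let $\xi$ run over representatives of the cosets of $\K_1$ contained in $\LL\setminus\K$. The $(q-1)q^m$ subspaces
\[
U_\xi=\{x+\xi\,Tx:x\in\K^3\}\subseteq\LL^3
\]
are maximum scattered, and their linear sets partition $\PG(2,q^{2m})\setminus\PG(2,q^m)$. They form a packing of the largest possible size.
\end{theorem}

\begin{proof}
Here $k=1$. The classes of height zero form one orbit under $\LL^\times$, whose linear set is $\PG(2,q^m)$. A pair $\omega_0+\omega_1X$ of height one fails to be primitive exactly when it is a constant pair times a polynomial of degree one, that is, when $\omega_0,\omega_1$ are $\K$-dependent. So every other orbit contains the class of some $1+\xi X$ with $\xi\in\LL\setminus\K$, and has type $1$.

By \eqref{eq:actions}, $1+\xi X$ and $1+\xi'X$ give the same orbit if and only if $\xi'\in\xi\K_1$. There are $(Q^2-Q)/|\K_1|=(q-1)Q$ such cosets, and this is $B_q(3,2m)$ by \eqref{eq:Bodd}. Now apply Lemmas~\ref{lem:orbits} and~\ref{lem:stabilizer}.
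\end{proof}

\begin{example}
Let $q=m=2$ and $G=Y^3+Y+1$. Since $G(X^2)=(X^3+X+1)^2$, we may take $f=X^3+X+1$. If $w$ is a primitive element of $\F_{16}$, the four subspaces
\[
\bigl\{\bigl(x_0+\xi x_2^2,\ x_1+\xi(x_0^2+x_2^2),\ x_2+\xi x_1^2\bigr):x_0,x_1,x_2\in\F_4\bigr\},\qquad \xi\in\{w,w^2,w^3,w^4\},
\]
together with $\PG(2,4)$, account for the $4\cdot63+21=273$ points of $\PG(2,16)$.
\end{example}

\subsection{Blocks of length $2n/3$}

Exchanging the roles of the numbers two and three gives optimal codes whose blocks are shorter than $n$. In this subsection only, let $n=3m$, so that $[\LL:\K]=3$, and let $G$ have degree two. Identify $M_G$ with $\K^2\subseteq\LL^2$, and fix $z\in\LL\setminus\K$.

\begin{theorem}\label{th:short}
Let $\alpha$ run over representatives of $\K^\times/\K_1$, and let $\beta$ run over $\K$. The subspaces
\[
U_{\alpha,\beta}=\{x+z(\alpha Tx+\beta x):x\in\K^2\}\subseteq\LL^2
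\]
form a packing of rank $2m$ and size $(q-1)q^m$. Consequently, there is an $\F_{q^{3m}}$-linear MSRD code of minimum distance three with $(q-1)q^m$ blocks of length $2m$, and no MSRD code with this distance and block length has more blocks.
\end{theorem}

\begin{proof}
Each $U_{\alpha,\beta}$ has $\F_q$-dimension $2m$, since $1,z$ are $\K$-independent. Let $x,x'\in\K^2$ be nonzero, put
\[
y=\alpha Tx+\beta x,\qquad y'=\alpha'Tx'+\beta'x',
\]
and suppose that $x+zy=\lambda(x'+zy')$ with $\lambda\in\LL^\times$. We must show that $(\alpha,\beta)=(\alpha',\beta')$ and $\lambda\in\F_q$.

By Lemma~\ref{lem:degree}, $x$ and $y$ are $\K$-independent. So the two coordinates of $x+zy$ span $\K+\K z$ over $\K$. The same is true of $x'+zy'$, and hence $\lambda(\K+\K z)=\K+\K z$. Thus $\K+\K z$ is a vector space over $\K(\lambda)$. As $[\LL:\K]=3$, this forces $\lambda\in\K$.

It follows that $x=\lambda x'$ and $y=\lambda y'$, that is,
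\[
\bigl((\alpha\sigma(\lambda)-\alpha'\lambda)X+(\beta-\beta')\lambda\bigr)x'=0 .
\]
By Lemma~\ref{lem:degree} again, $\beta=\beta'$ and $\alpha'=\alpha\sigma(\lambda)/\lambda$. The choice of representatives gives $\alpha=\alpha'$, and then $\lambda\in\F_q$.

Proposition~\ref{prop:codes} yields the code. The right-hand side of \eqref{eq:sphere} is $\lfloor(q-1)(Q^3+1)/(Q^2-1)\rfloor$, which equals $(q-1)Q$ by \eqref{eq:Bodd}.
\end{proof}

\section{The equivalence issue}\label{sec:equiv}

Two packings $U_1,\dots,U_t$ and $U_1',\dots,U_t'$ are \textbf{equivalent} if there are an $\LL$-semilinear bijection $\varphi$ between the ambient spaces, a permutation $\pi$ and scalars $\lambda_i\in\LL^\times$ such that $\varphi(U_i)=\lambda_iU'_{\pi(i)}$ for all $i$. As in \cite[Section~6]{KSZ}, we show that the lifting polynomial can almost be recovered from the lifted object.

We return to the notation of Section~\ref{sec:partition}. We assume that $m>1$ and that every prime divisor of $m$ exceeds $k$; in particular, $k<m$. Representatives of the orbits of positive height in $\cS_G$ then form a packing $\cP_G$ of size $B_q(r,n)$.

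\begin{proposition}\label{prop:equiv}
Let $G,H\in\F_q[Y]$ be monic and irreducible of degree $r$, and let $\theta$ be a root of $H$. If $\cP_G$ and $\cP_H$ are equivalent, then there are $c\in\F_q^\times$ and $\rho\in\Aut(\F_q)$ such that $c\theta$ or $c\theta^{1-m}$ is a root of $G^\rho$.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be the actions of $X$ on $M_G$ and $M_H$, and let $\varphi$ be an equivalence with companion automorphism $\rho\in\Aut(\LL)$. It maps the members of positive height of $\cS_G$ onto those of $\cS_H$. The remaining members cover exactly the pure tensors $\lambda\otimes x$. So $\varphi(1\otimes M_G)$ is a $\K$-subspace of dimension $r\ge3$ consisting of pure tensors.

A subspace of pure tensors lies in some $\lambda\otimes M_H$ or in some $\LL\otimes x$, and the latter has dimension two. After multiplying $\varphi$ by a scalar, we may therefore assume that
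\[
\varphi(\lambda\otimes x)=\lambda^\rho\otimes\psi(x)
\]
for a $\rho$-semilinear bijection $\psi\colon M_G\to M_H$. The map $S=\psi T\psi^{-1}$ is a $\sigma$-semilinear bijection of $M_H$, and $G^\rho(S^m)=0$.

The subspace
\[
\varphi(U_{1+zX})=\{1\otimes y+z^\rho\otimes Sy:y\in M_H\}
\]
belongs to $\cS_H$. Apply the element of $\GL_2(\K)$ which maps the basis $1,z^\rho$ to $1,z$. By Theorem~\ref{th:spread}, the graph of $S$ is a member $U_{(a,b)}$ of $\cS_H$. Both $a$ and $b$ are nonzero.

Choose $\kappa$ with $\K=\F_q(\kappa)$. The matrix $\mathrm{diag}(\kappa,\sigma(\kappa))$ fixes the graph of $S$, so
\[
(\kappa a,\sigma(\kappa)b)=(a\nu,b\nu)
\]
for some $\nu\in\K^\times$. If $X^i$ occurs in $a$ and $X^j$ occurs in $b$, then $\kappa=\sigma^i(\nu)$ and $\sigma(\kappa)=\sigma^j(\nu)$. Since $\kappa$ generates $\K$, we get $j\equiv i+1\pmod m$. All exponents lie between $0$ and $k<m$, so $a$ and $b$ are monomials. By primitivity one of them is constant, and hence $(i,j)=(0,1)$ or $(i,j)=(m-1,0)$.

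Thus $S=\eta\,T'^{\,\varepsilon}$ with $\eta\in\K^\times$ and $\varepsilon\in\{1,1-m\}$. As $T'^{\,\varepsilon}$ is $\sigma$-semilinear,
\[
S^m=\N(\eta)\,(T'^{\,m})^{\varepsilon}.
\]
Finally, $T'^{\,m}\mapsto\theta$ defines an isomorphism $\F_q[T'^{\,m}]\to\F_q(\theta)$. Hence $G^\rho(\N(\eta)\theta^\varepsilon)=0$.
\end{proof}

\begin{theorem}
Let $r\ge3$ be odd and $n\ge4$ even, and suppose that $n/2$ has no prime divisor at most $(r-1)/2$. Let $I_q(r)$ be the number of monic irreducible polynomials of degree $r$ over $\F_q$. There are at least
\[
\left\lceil\frac{I_q(r)}{2(q-1)\,|\Aut(\F_q)|}\right\rceil
\]
pairwise inequivalent packings of rank $rn/2$ and size $B_q(r,n)$ in $\PG(r-1,q^n)$.
\end{theorem}

\begin{proof}
Fix $H$ and a root $\theta$. By Proposition~\ref{prop:equiv}, a polynomial $G$ for which $\cP_G$ is equivalent to $\cP_H$ is determined by $c$, $\rho$ and one of two exponents. So each equivalence class arises from at most $2(q-1)|\Aut(\F_q)|$ polynomials.
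\end{proof}

\section{Newness of the construction}\label{sec:new}

\subsection{Comparison with known packings and codes}

The number of blocks separates our codes from the explicit families known to us. Linearized Reed--Solomon codes~\cite{MP18} and the packings of \cite[Theorem~4.11]{SZ} and~\cite{SS} have at most $q-1$ blocks. The longer codes of distance three of Mart\'inez-Pe\~nas~\cite{MP22} require $\ell_-$ to divide $\ell_+$. This fails for odd $r$ and $\ell=rn/2$, and also for $\ell=2n/3$. The existence theorem of Giannoni~\cite{Giannoni} covers larger distances as well, but it requires $r$ to be large, and it stays well below \eqref{eq:B} for odd $r$ already when $n=2$.

For $n=2$, Theorem~\ref{th:partition} returns a partition into Baer subgeometries. A single subspace $U_\xi$ of Theorem~\ref{th:plane} has the same shape as maximum scattered subspaces constructed in~\cite{BGMP}. Our contribution is not the existence of one such subspace, but a way to fill the projective space with them.

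\subsection{Comparison with Desarguesian spreads}

The classical Baer partition and the packing of Proposition~\ref{prop:even} both come from Desarguesian spreads. The new packings do not.

\begin{proposition}
If $m>1$, then $\cS_G$ is not Desarguesian. It therefore defines, for every odd $r\ge3$, a non-Desarguesian translation plane of order $Q^r$ admitting $\GL_2(\F_Q)$.
\end{proposition}

\begin{proof}
The spread contains $\{0\}\times M$, $M\times\{0\}$ and the graph of the identity. If it were Desarguesian, the maps whose graphs are its members would form a field; see \cite[Chapter~I]{Luneburg}. These maps include $T$ and all scalars from $\K$, which do not commute when $m>1$. The group acts by Theorem~\ref{th:spread}.
\end{proof}

For $r=3$, translation planes of order $Q^3$ admitting $\mathrm{SL}_2(\F_Q)$ were constructed by Kantor~\cite{Kantor} and by Bartolone and Ostrom~\cite{BO}. They are the closest precedent for Theorem~\ref{th:spread} that we know, and we do not claim that our planes are new in that case.

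\end{document}
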